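\documentclass[]{article}
\usepackage{amsmath}
\usepackage{hyperref}
\title{Decaying vacuum with radiation and matter: exact evolution and the range of the conserved mode number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A vacuum energy that runs with the Hubble parameter can carry the Universe from an early to a late de Sitter epoch. The conserved number $N_c$ of modes crossing the Hubble radius has been derived in this setting for a single fluid. We solve the Friedmann equations exactly for a general running law and any number of coexisting fluids, for a one-parameter family of rules by which the fluids share the decay. We then let the vacuum divide its energy between radiation and matter in an arbitrary time-dependent way. All histories through a given state lie between two extremal ones, which gives the exact range of $N_c$. For the $H^2+H^4$ law we obtain both ends of this range in closed form, with a controlled remainder. The early boundary of the de Sitter evolution is also tied to the wave equation. The wave number above which a frozen gravitational wave eventually changes sign lies between $1$ and $1.650$ times the post-inflationary minimum of $aH$, and both constants are optimal.
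\end{abstract}

\section{Introduction}
The expansion of the Universe is believed to have accelerated twice, during inflation and again in the present epoch \cite{Riess,Perlmutter}. Radiation and then matter governed the interval between. The $\Lambda$CDM model describes the second acceleration well, but it neither relates it to the first nor explains the size of the cosmological constant \cite{Weinberg}. Running vacuum models attribute both to one vacuum density, which depends on the Hubble parameter and decays into the other components \cite{LBS,Perico}.

The analytic treatments of these models divide the history into pieces. The passage from inflation to radiation is solved without matter and without the constant term, and the late passage is solved without the $H^4$ term \cite{LBS,Perico,Zilioti,Sola25,Sola26}. For a single fluid the model is equivalent to a quadratic equation of state, solved by Chavanis \cite{Chavanis}. Radiation has been added to the late solutions in Ref.~\cite{GSB}, and Fay \cite{Fay} has studied the phase space of a vacuum coupled to either radiation or matter.

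Padmanabhan \cite{Pad12} observed that the evolution of perturbation wavelengths singles out a finite part of each de Sitter epoch. The number of modes associated with it is known for a constant $\Lambda$, with radiation and matter beginning abruptly at a given density \cite{Pad13,Pad17}. Related limits on observable inflation are given in Ref.~\cite{KKS}. Sarath and Mathew \cite{SM} carried the construction over to the running vacuum. With a one-fluid solution, and omitting the matter era, they found
\begin{equation}
\label{eqn:SM}
N_c\simeq\frac{1-2\nu}{3\pi(1-\nu)}\ln\frac{(1-2\nu)H_I}{\sqrt{c_0}},
\end{equation}
where $c_0$, $\nu$ and $H_I$ are the parameters of the law (\ref{eqn:law}) below. Restoring matter raises a new difficulty. The running law fixes the energy lost by the vacuum, but does not say which fluid receives it. The model therefore has a free function of time, on which the boundaries and $N_c$ depend.

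In this paper we determine that dependence. Section 2 gives exact solutions through all four epochs with the fluids present together, and two histories that enclose all others. Section 3 shows that the boundaries are well defined for every decay channel, and compares them with the behaviour of gravitational waves. Section 4 gives the exact range of $N_c$ over all channels, which replaces equation (\ref{eqn:SM}). To our knowledge these results have not been obtained before.

\section{Exact Solution and Extremal Histories}
Consider a flat universe containing a vacuum with $\omega_\Lambda=-1$ and fluids with constant $\gamma_i=3(1+\omega_i)>0$. We absorb $8\pi G/3$ into all densities and write $x=H^2$ and $\rho_\Lambda=\lambda(x)$. A prime denotes $d/d\ln a$ and a subscript $x$ denotes $d/dx$. The Friedmann equations are
\begin{equation}
\label{eqn:fried}
\sum_i\rho_i=F(x)\equiv x-\lambda(x),\qquad x'=-g,\qquad g\equiv\sum_i\gamma_i\rho_i .
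\end{equation}
The fluids exchange energy only with the vacuum. If fluid $i$ receives a fraction $\beta_i$ of the energy released, then
\begin{equation}
\label{eqn:cons}
\rho_i'=-\gamma_i\rho_i+\beta_i\lambda_x g,\qquad \beta_i\ge0,\qquad \sum_i\beta_i=1 .
\end{equation}
We call the piecewise continuous functions $\beta_i(t)$ the decay channel.

The running law is any continuously differentiable $\lambda$ with $\lambda_x\ge0$, such that $F$ vanishes at two points $0<x_-<x_+$ and is positive between them. We write $x_\pm=H_\pm^2$. A \emph{history} is a solution on $x_-<x<x_+$ with non-negative densities. Since $g$ lies between two constant multiples of $F$, the integral $\ln a=-\int dx/g$ diverges at both ends. Every history thus runs from the de Sitter state $H_+$ at $a\to0$ to the de Sitter state $H_-$ at $a\to\infty$.

Our main example is the law used in Ref.~\cite{SM},
\begin{equation}
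\label{eqn:law}
\lambda=c_0+\nu x+\frac{x^2}{H_I^2},\qquad c_0>0,\quad \nu\ge0,\quad \nu+\frac{2\sqrt{c_0}}{H_I}<1 .
\end{equation}
For it we define
\begin{equation}
\Delta=\sqrt{(1-\nu)^2-\frac{4c_0}{H_I^2}},\qquad \mu=1-\Delta,\qquad u=\frac{x-x_-}{x_+-x}.
\end{equation}
Then $x_\pm=\frac12H_I^2(1-\nu\pm\Delta)$, and $\mu=\nu+2x_-/H_I^2$ is in practice equal to $\nu$. Substitution gives
\begin{equation}
\label{eqn:uid}
F=\frac{\Delta^2H_I^2\,u}{(1+u)^2},\qquad \frac{dx}{F}=\frac{d\ln u}{\Delta},\qquad \lambda_x=\mu+\frac{2\Delta u}{1+u}.
\end{equation}

We first look for channels that can be integrated for every running law. The vacuum may feed each fluid in proportion to its energy density or to its enthalpy density. We take any fixed mixture of these rules,
\begin{equation}
\label{eqn:family}
\beta_i=(1-s)\frac{\rho_i}{F}+s\,\frac{\gamma_i\rho_i}{g},\qquad 0\le s\le1 .
\end{equation}
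Equation (\ref{eqn:cons}) becomes
\begin{equation}
\label{eqn:logrho}
(\ln\rho_i)'=-\gamma_i(1-s\lambda_x)+(1-s)\lambda_x\frac gF .
\end{equation}
Choose a reference epoch $x=x_e$ with $a=1$ and densities $\rho_{ie}$, and let $\Phi=\int_{x_e}^x dx/F$. The last term of (\ref{eqn:logrho}) is the same for all fluids and is a total derivative, since $\lambda_xg/F=(\ln F-\Phi)'$. Define $b$ by $(\ln b)'=1-s\lambda_x$, with $b=1$ at the reference epoch. Integration gives
\begin{equation}
\label{eqn:rhosol}
\rho_i=\rho_{ie}\,b^{-\gamma_i}\left(\frac{F}{F_e}\,e^{-\Phi}\right)^{1-s}.
\end{equation}
Summing over $i$, we obtain
\begin{equation}
\label{eqn:bsol}
\sum_i\rho_{ie}\,b^{-\gamma_i}=F_e^{1-s}F^{s}e^{(1-s)\Phi}.
\end{equation}
The left side decreases from $\infty$ to $0$ as $b$ increases, so this equation fixes a unique $b(x)>0$ for every $x\in(x_-,x_+)$. The scale factor follows from
\begin{equation}
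\label{eqn:asol}
\ln a=-\int_{x_e}^{x}\frac{dx}{\sum_i\gamma_i\rho_i(x)} .
\end{equation}
Conversely, the logarithmic derivative of (\ref{eqn:bsol}) returns $(\ln b)'=1-s\lambda_x$, so these formulas do satisfy (\ref{eqn:logrho}). \emph{Equations (\ref{eqn:rhosol})--(\ref{eqn:asol}) are the exact solution for the channels (\ref{eqn:family}), for every running law and any number of fluids, from one de Sitter state to the other.}

For $s=0$ we have $b=a$. With the law (\ref{eqn:law}), radiation and matter, the solution is elementary:
\begin{equation}
\label{eqn:Hexact}
H^2(a)=\frac{H_-^2+H_+^2\,u}{1+u},\qquad
u=u_e\left(\frac{\rho_{me}\,a^{-3}+\rho_{re}\,a^{-4}}{\rho_{me}+\rho_{re}}\right)^{\Delta}.
\end{equation}
This one expression contains inflation, the radiation era, the matter era and the late acceleration. Setting $\rho_{me}$ or $\rho_{re}$ to zero gives the one-fluid solution, which is that of Ref.~\cite{SM} to leading order in $c_0/H_I^2$. At the background level the $s=0$ rule amounts to conserved fluids with a density-dependent gravitational coupling, as in Ref.~\cite{MM}.

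For $s=1$ all species are created at the same rate per particle, in the adiabatic manner of Ref.~\cite{Lima96}. Then $\rho_i=\rho_{ie}b^{-\gamma_i}$, and the law (\ref{eqn:law}) gives
\begin{equation}
H^2=\frac{H_I^2}{2}(1-\nu-F_x),\quad \ln a=\int\frac{db}{bF_x},\quad
F_x=\pm\Big(\Delta^2-\frac{4}{H_I^2}\sum_i\rho_{ie}b^{-\gamma_i}\Big)^{1/2}.
\end{equation}
The sign changes from minus to plus when the fluid density peaks. For radiation and matter the integral is elliptic. For $H\ll H_I$ it gives $b\propto a^\Delta$, which reproduces the familiar scalings $\rho_m\propto a^{-3(1-\nu)}$ and $\rho_r\propto a^{-4(1-\nu)}$.

We now drop the rule (\ref{eqn:family}). Take radiation and matter, and let matter receive an arbitrary fraction $\beta(t)\in[0,1]$. Then $g=4F-\rho_m$, and the system reduces to one equation,
\begin{equation}
\label{eqn:scalar}
\frac{d\rho_m}{dx}=f(x,\rho_m)-\beta\lambda_x,\qquad f=\frac{3\rho_m}{4F-\rho_m},\qquad 0\le\rho_m\le F .
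\end{equation}
Let $[m]$ be the point of $[0,F]$ nearest to $m$, and extend $f$ to all real $m$ as $f(x,[m])$. The extension is bounded and locally Lipschitz. For $0\le\xi\le1$, let $m_\xi$ solve the extended equation with
\begin{equation}
m_\xi(x_e)=\rho_{me},\qquad \beta=1-\xi\ \ \text{for}\ x>x_e,\qquad \beta=\xi\ \ \text{for}\ x<x_e .
\end{equation}
Where $m_\xi\le0$ its slope is $-\beta\lambda_x\le0$. Where $m_\xi\ge F$ the slope of $m_\xi-F$ is $(1-\beta)\lambda_x\ge0$. Hence $m_\xi$ cannot leave $[0,F]$ towards the future, and if it leaves towards the past it does not return. Moreover, $\rho_m=0$ and $\rho_m=F$ solve (\ref{eqn:scalar}) with $\beta=0$ and $\beta=1$ respectively. It follows that $[m_\xi]$ is a history, and it depends continuously on $\xi$.

Any history through the same state satisfies $f-\lambda_x\le d\rho_m/dx\le f$. The comparison theorem for scalar differential inequalities, applied on each side of $x_e$, gives $m_0\le\rho_m\le m_1$. Therefore
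\begin{equation}
\label{eqn:sandwich}
[m_0](x)\le\rho_m(x)\le[m_1](x),\qquad x_-<x<x_+ .
\end{equation}
\emph{For every running law, all histories through a given state lie between a radiation-rich history $[m_0]$ and a matter-rich history $[m_1]$.} In the first, the vacuum decays into radiation except during one interval ending at $x_e$, in which it produces all the matter. In the second, the roles of the two fluids are exchanged.

\section{Finite Boundaries for an Arbitrary Decay Channel}
The construction of the boundaries requires a single decelerated era, and this must be checked when the channel is arbitrary. Put $\mathcal H=aH$ and $D=g-2x$. Then $(\ln\mathcal H)'=-D/2x$, so the expansion decelerates where $D>0$. Near both de Sitter states $D<0$.

At a zero of $D$, equation (\ref{eqn:fried}) gives $\rho_m=4F-2x$ and $\rho_r=2x-3F$. Their positivity requires
\begin{equation}
\label{eqn:window}
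\frac13\le\frac\lambda x\le\frac12 .
\end{equation}
Equation (\ref{eqn:cons}) gives $g'=-9\rho_m-16\rho_r+(4-\beta)\lambda_xg$. At a zero of $D$ we therefore have
\begin{equation}
\label{eqn:Dprime}
D'=2x\left[1-\frac{6\lambda}{x}+(4-\beta)\lambda_x\right],
\end{equation}
with one-sided derivatives where $\beta$ jumps. Suppose there is a point $x_0$ such that
\begin{equation}
\label{eqn:crit}
\lambda(x_0)<\frac{x_0}{3},\qquad \lambda_x<\frac14\ \ (x\le x_0),\qquad 3\lambda_x>\frac{6\lambda}{x}-1\ \ (x\ge x_0).
\end{equation}
The first condition gives $D\ge3F-2x>0$ at $x_0$. The third makes $D'>0$ at every earlier zero. The second, together with (\ref{eqn:window}), makes $D'<0$ at every later zero. Thus $D$ has exactly two zeros.

For the law (\ref{eqn:law}) take $x_0=\sqrt{c_0}\,H_I$, where $\lambda/x=\lambda_x=\nu+2\sqrt{c_0}/H_I$. Since $3\lambda_x-6\lambda/x+1=1-3\nu-6c_0/x$, all of (\ref{eqn:crit}) holds if
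\begin{equation}
\label{eqn:quarter}
\nu+\frac{2\sqrt{c_0}}{H_I}<\frac14 .
\end{equation}
\emph{Under this condition every history has exactly one decelerated era, whatever the decay channel.}

The number $1/4$ cannot be raised. Let $\nu>1/4$ and $\nu+2\sqrt{c_0}/H_I<1/3$, and take the history containing only matter. Its late acceleration begins at $\lambda/x=1/3$. If the channel is switched to $\beta=0$ just after that moment, then $D'$ is close to $2x(4\lambda_x-1)>0$, and deceleration returns.

For a history with one decelerated era, $\mathcal H$ rises from zero to a maximum $k_F$ at $a_F$, falls to a minimum $k_\Lambda$ at $a_\Lambda$, and then grows without bound. There are unique boundaries $a_I<a_F$ and $a_v>a_\Lambda$ with
\begin{equation}
\mathcal H(a_I)=k_\Lambda,\qquad \mathcal H(a_v)=k_F .
\end{equation}
The number of modes per Hubble volume crossing the Hubble radius is $dN=(2/3\pi)|d\ln\mathcal H|$ \cite{Pad17}. The equality of the three counts \cite{Pad12,SM} therefore holds exactly for every channel:
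\begin{equation}
\label{eqn:Nc}
N(a_I,a_F)=N(a_F,a_\Lambda)=N(a_\Lambda,a_v)=N_c=\frac{2}{3\pi}\ln\frac{k_F}{k_\Lambda}.
\end{equation}

Hubble crossing is only a rule of thumb for the freezing of a mode. We next ask how well $k_\Lambda$ and $k_F$ describe actual waves. The argument applies to any running law, any channel and any number of perfect fluids with $\omega_i\le1/3$, provided the history has one decelerated era. In conformal time $\eta$, a tensor amplitude obeys
\begin{equation}
\partial_\eta^2T+2\mathcal H\,\partial_\eta T+k^2T=0 .
\end{equation}
We take a mode that is frozen at the end of inflation, with $T=1$ and $\partial_\eta T=0$ at $a_F$. The function $W=-\partial_\eta T/T$ starts at zero, becomes positive and satisfies
\begin{equation}
\label{eqn:ric}
W'=\frac{k^2+W^2}{\mathcal H}-2W .
\end{equation}
The amplitude changes sign exactly when $W$ diverges at a finite $a$. The right side of (\ref{eqn:ric}) increases with $k$. Hence there is a threshold $k_*$ such that $T$ never changes sign for $k<k_*$ and does so for $k>k_*$. If $k\le k_\Lambda$, the right side is non-positive at $W=k$ for all $a\ge a_F$. Then $W\le k$ for ever, and so $k_*\ge k_\Lambda$.

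For an upper bound, note that (\ref{eqn:cons}) implies
\begin{equation}
g'=-\sum_i\gamma_i^2\rho_i+\lambda_xg\sum_i\beta_i\gamma_i\ge-4g .
\end{equation}
Thus $a^4g$ never decreases. Let $\tau=a/a_\Lambda$. Since $g=2x_\Lambda$ at $\tau=1$, we have $g\le2x_\Lambda\tau^{-4}$ for $\tau<1$ and $g\ge2x_\Lambda\tau^{-4}$ for $\tau>1$. Integrating $x'=-g$ in either direction gives $x\le\frac12x_\Lambda(1+\tau^{-4})$, that is,
\begin{equation}
\label{eqn:cosh}
\mathcal H^2\le\tfrac12k_\Lambda^2\left(\tau^2+\tau^{-2}\right).
\end{equation}
Equality describes radiation with a constant $\Lambda$. The right side of (\ref{eqn:ric}) decreases with $\mathcal H$. Therefore $k_*$ is at most the threshold of that universe, with the mode started at $\tau=\alpha\equiv a_F/a_\Lambda$.

In that universe put $z=\sqrt2\,k/k_\Lambda$ and measure $\eta$ in units of $\sqrt2/k_\Lambda$. Then $\partial_\eta\tau=\sqrt{1+\tau^4}$, and $\psi=\tau T$ obeys $\partial_\eta^2\psi+(z^2-2\tau^2)\psi=0$. This is a Lam\'e equation, whose solution goes back to Hermite \cite{WW}; see also Ref.~\cite{BT} for waves on this background. Direct substitution verifies that
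\begin{equation}
\psi\propto\sqrt{\tau^2+z^2}\,\sin\theta,\qquad
\frac{d\theta}{d\tau}=\frac{z\sqrt{1+z^4}}{(\tau^2+z^2)\sqrt{1+\tau^4}} .
\end{equation}
The initial condition gives $\tan\theta(\alpha)=(\alpha/z)\sqrt{(1+z^4)/(1+\alpha^4)}$, with $0<\theta(\alpha)<\pi/2$. A sign change occurs if and only if $\theta(\infty)>\pi$. Expanding in $\alpha$, we find
\begin{equation}
\theta(\infty)=\Theta(z)+O(\alpha^3),\qquad
\Theta(z)=\int_0^\infty\frac{z\sqrt{1+z^4}\,d\tau}{(\tau^2+z^2)\sqrt{1+\tau^4}} .
\end{equation}
To locate the root we use the identity
\begin{equation}
\partial_z\frac{z\sqrt{1+z^4}}{(\tau^2+z^2)\sqrt{1+\tau^4}}
+\partial_\tau\frac{\tau\sqrt{1+\tau^4}}{(\tau^2+z^2)\sqrt{1+z^4}}
=\frac{\tau^2+z^2}{\sqrt{(1+z^4)(1+\tau^4)}} .
\end{equation}
Integrating it over $\tau$, and using $\Theta(0^+)=\pi/2$, gives
\begin{equation}
\Theta(z)=\frac\pi2+\int_0^z\frac{K_1t^2-K_2}{\sqrt{1+t^4}}\,dt,\qquad
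K_1=\frac{\Gamma(1/4)^2}{4\sqrt\pi},\quad K_2=\frac{\Gamma(3/4)^2}{\sqrt\pi}.
\end{equation}
This function first decreases and then increases without bound. So $\Theta=\pi$ has a single root, which is simple, at $z=\sqrt2\,\kappa\simeq2.3335$. We conclude that
\begin{equation}
\label{eqn:thr}
1\le\frac{k_*}{k_\Lambda}\le\kappa+O(\alpha^3),\qquad \kappa\simeq1.650 .
\end{equation}
The correction is the same for all models and is negligible when the decelerated era is long.

Both constants are optimal. The upper one is reached when the vacuum turns abruptly into radiation at $a_F$ and stays constant afterwards, which is a limit of admissible laws. For the lower one take the law (\ref{eqn:law}) with radiation alone. Then $|(\ln\mathcal H)'|\le2\Delta-1$ during deceleration, and this era becomes arbitrarily long as $x_-/x_+\to0$. Given $k>k_\Lambda$, a value of $\Delta$ close to $1/2$ keeps $\mathcal H\le(k+k_\Lambda)/2$ for as many e-folds as we wish. On such an interval the right side of (\ref{eqn:ric}) exceeds a fixed positive multiple of $k^2+W^2$, so $W$ diverges.

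The other edge of the band is controlled by an energy estimate. Let $E=a^2[(\partial_\eta T)^2+k^2T^2]$ and $P=2a^2T\partial_\eta T$ for any solution. Then $|P|\le E/k$ and $\partial_\eta(E+\mathcal HP)=P\,\partial_\eta\mathcal H$. For $k>k_F$ this gives $|d\ln(E+\mathcal HP)|\le|d\mathcal H|/(k-\mathcal H)$. Integrating over the rise and fall of $\mathcal H$, we get
\begin{equation}
E(a)\le(1-k_F/k)^{-2}\,E(a\to0),\qquad a\le a_\Lambda .
\end{equation}
Thus modes well above $k_F$ are hardly amplified, and frozen modes below $k_\Lambda$ never oscillate. By (\ref{eqn:thr}), using $k_*$ in place of $k_\Lambda$ would lower $N_c$ by at most $(2/3\pi)\ln\kappa\simeq0.11$.

\section{Range of the Conserved Mode Number}
We return to radiation and matter. Since $d\ln\mathcal H/dx=1/2x-1/g$ is positive exactly during deceleration, equation (\ref{eqn:Nc}) can be written as
\begin{equation}
N_c=\frac{1}{3\pi}\int_{x_-}^{x_+}\max\left\{0,\ \frac1x-\frac{2}{4F-\rho_m}\right\}dx .
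\end{equation}
If a history has several decelerated eras, this integral counts all re-entries. The integrand is bounded by $1/x$ and does not increase with $\rho_m$. By (\ref{eqn:sandwich}),
\begin{equation}
\label{eqn:range}
N_c^{\min}\le N_c\le N_c^{\max},
\end{equation}
where $N_c^{\min}$ belongs to $[m_1]$ and $N_c^{\max}$ to $[m_0]$. By dominated convergence, $N_c$ is continuous along the histories $[m_\xi]$. \emph{For every running law and every given state, the values of $N_c$ over all decay channels fill exactly the interval (\ref{eqn:range}).}

We now evaluate the end points for the law (\ref{eqn:law}). The reference epoch is taken to be an epoch of equality, $\rho_{me}=\rho_{re}$. We fix $0<\mu<1/7$ and let
\begin{equation}
\varepsilon_1=x_e/x_+,\qquad \varepsilon_2=x_-/x_e
\end{equation}
be small, so that (\ref{eqn:quarter}) holds. Put $\delta=\varepsilon_1\varepsilon_2$, $y=\rho_m/F$ and $q=(1+u)/(1+u_e)$, and note that $u_e=\varepsilon_1(1-\varepsilon_2)/(1-\varepsilon_1)$. Equations (\ref{eqn:fried}) and (\ref{eqn:uid}) give
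\begin{equation}
\label{eqn:ueq}
u'=-\Delta(4-y)u,\qquad \frac F{F_e}=\frac{u}{u_eq^2},\qquad \frac Fx=\frac{\Delta(1-\delta)u}{(1+u)(\delta+u)} .
\end{equation}
The last relation and (\ref{eqn:window}) place $a_F$ in the early window $1/4\le u\le2$, and $a_\Lambda$ in the late window $1/4\le\delta/u\le2$.

We show below that each history of interest has constants $R$, $M$ and $p$ such that
\begin{equation}
\label{eqn:asym}
\frac u{u_e}=Ra^{-4\Delta}(1+\mathcal E)\ \ \text{(early)},\qquad
\frac u{u_e}=Ma^{-p}(1+\mathcal E)\ \ \text{(late)}.
\end{equation}
Here $\mathcal E$ stands for any quantity of order $\varepsilon_1^{(1-4\mu)/4}+\varepsilon_2^{(1-4\mu)/3}$, uniformly on the window. Granting this, insert (\ref{eqn:asym}) into $\mathcal H^2=a^2x_+(\delta+u)/(1+u)$. Both extrema reduce to
\begin{equation}
c(p)\equiv\max_{v>0}\frac{v^{1-2/p}}{1+v}=\frac2p\left(\frac{p-2}{2}\right)^{1-2/p},
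\end{equation}
with $v=u$ on the early window and $v=\delta/u$ on the late one. The maximum is at $v=(p-2)/2$, which lies inside the window for $3\Delta\le p\le4\Delta$. Hence
\begin{equation}
k_F^2=x_+(R\varepsilon_1)^{1/(2\Delta)}c(4\Delta)(1+\mathcal E),\qquad
k_\Lambda^2=\frac{x_-}{c(p)}\left(\frac M{\varepsilon_2}\right)^{2/p}(1+\mathcal E).
\end{equation}

It remains to establish (\ref{eqn:asym}). There are three cases.

\emph{Decay into radiation.} With $\beta=0$ matter is conserved, so $y=\frac12a^{-3}q^2u_e/u$. Equation (\ref{eqn:ueq}) then gives
\begin{equation}
\label{eqn:b0}
\frac{a^{4\Delta}u}{u_e}=1+\frac\Delta2\int_1^a a^{1-4\mu}q^2\,d\ln a .
\end{equation}
For $q=1$ the right side is $R_1+(1-R_1)a^{1-4\mu}$, where $R_1=(1-7\mu)/[2(1-4\mu)]$ lies between $0$ and $1/2$. For $a>1$ we have $q^2=1+O(u_e)$. So the radiation-rich history has $p=3$ and $M=1-R_1$, with corrections of order $u_e+a^{-(1-4\mu)}$, which is $\mathcal E$ on the late window.

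For $a<1$ and $u\le2$, as long as $y\le1$, we have $0\le q^2-1\le4u$ and $u\le\min(2,u_ea^{-4\Delta})$. Both $a^{1-4\mu}(q^2-1)$ and its integral are then $O(u_e^{(1-4\mu)/(4\Delta)})$. Consequently
\begin{equation}
(1-y)\frac{a^{4\Delta}u}{u_e}=R_1+\left(\tfrac12-R_1\right)a^{1-4\mu}+\mathcal E>0 .
\end{equation}
Radiation therefore does not run out, and (\ref{eqn:b0}) holds throughout the early window. There $a^{1-4\mu}=\mathcal E$, so the matter-rich history has $R=R_1$.

\emph{Decay into matter.} With $\beta=1$ radiation is conserved, so $1-y=\frac12a^{-4}q^2u_e/u$, and
\begin{equation}
\frac{a^{3\Delta}u}{u_e}=1-\frac\Delta2\int_1^a a^{-1-3\mu}q^2\,d\ln a
=M_1+(1-M_1)a^{-1-3\mu}+O(u_e).
\end{equation}
Here $M_1=(1+7\mu)/[2(1+3\mu)]$, and the estimate holds for $a$ bounded away from zero. So the matter-rich history has $p=3\Delta$ and $M=M_1$.

Towards the past, $y$ has a simple zero at $a_s(1+O(u_e))$, where $a_s^{1+3\mu}=4\mu/(1+7\mu)$. Before that moment the radiation-rich history contains no matter, and $u\propto a^{-4\Delta}$ exactly. At the junction $u/u_e=\frac12a^{-4}q^2$, which gives $R=\frac12a_s^{-4\mu}$.

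\emph{The channels (\ref{eqn:family}).} Put $\sigma=1-s\mu\ge\Delta$. Then $y=b/(1+b)$, and equation (\ref{eqn:bsol}) reads $\frac12(b^{-3}+b^{-4})=(u/u_e)^{\sigma/\Delta}q^{-2s}$. This gives $b=O((u_e/u)^{1/4})$ for $u_e\le u\le2$, and $1/b=O((u/u_e)^{1/3})$ for $u\le u_e$. From $(\ln b)'=\sigma-2s\Delta u/(1+u)$ we find
\begin{equation}
\left[\ln\frac{a^{4\Delta}u}{(1+b)^{\Delta/\sigma}}\right]'=\frac{2s\Delta^2}{\sigma}\frac{uy}{1+u},\quad
\left[\ln\frac{a^{3\Delta}u}{(1+1/b)^{\Delta/\sigma}}\right]'=-\frac{2s\Delta^2}{\sigma}\frac{u(1-y)}{1+u}.
\end{equation}
Since $|d\ln a|\le|d\ln u|/3\Delta$, the first right side integrates to $O(u_e^{1/4})$ from equality back to the early window. The second integrates to $O(u_e)$ over the whole future. Hence $p=3\Delta$ and $R=M=2^{-\Delta/\sigma}$. These estimates are uniform as $\mu\to0$.

Collecting the results, we obtain
\begin{equation}
\label{eqn:main}
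\begin{split}
3\pi N_c={}&\left(2-\frac1\Delta\right)\ln\frac{H_+}{H_e}+\left(2-\frac4p\right)\ln\frac{H_e}{H_-}\\
&+\ln\left[c(4\Delta)\,c(p)\,R^{1/(2\Delta)}M^{-2/p}\right]+\mathcal E,
\end{split}
\end{equation}
with the following constants.
\begin{center}
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{lccc}
\hline
 & $p$ & $R$ & $M$\\
\hline
$N_c^{\min}$ & $3\Delta$ & $\dfrac{1-7\mu}{2(1-4\mu)}$ & $\dfrac{1+7\mu}{2(1+3\mu)}$\\
channels (\ref{eqn:family}) & $3\Delta$ & $2^{-\Delta/(1-s\mu)}$ & $2^{-\Delta/(1-s\mu)}$\\
$N_c^{\max}$ & $3$ & $\dfrac12\left(\dfrac{1+7\mu}{4\mu}\right)^{4\mu/(1+3\mu)}$ & $\dfrac{1-\mu}{2(1-4\mu)}$\\[1ex]
\hline
\end{tabular}
\end{center}

The earlier results are limits of (\ref{eqn:main}). Omitting matter replaces $p$ by $4\Delta$, and the logarithms combine into the leading term of (\ref{eqn:SM}). For $\nu=0$ the middle row gives
\begin{equation}
9\pi N_c=\ln\frac{x_+^{3/2}}{54\,x_-\,\rho_{me}^{1/2}}+\mathcal E .
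\end{equation}
This is the formula of Ref.~\cite{Pad17} with $4/27$ replaced by $1/54$. The extra factor $1/8$ comes from the gradual end of inflation.

Matter also modifies the relation $a_F/a_I=a_v/a_\Lambda$ of Ref.~\cite{SM}. As $\varepsilon_1,\varepsilon_2\to0$ we have $H(a_I)/H_+\to1$ and $H(a_v)/H_-\to1$. The positions of the two extrema then give
\begin{equation}
\frac{a_v/a_\Lambda}{a_F/a_I}=\frac{H(a_F)H(a_\Lambda)}{H(a_I)H(a_v)}\to\left[\frac{p\,(2\Delta-1)}{2\Delta\,(p-2)}\right]^{1/2},
\end{equation}
which is $\sqrt{3/2}$ for small $\nu$.

As an illustration take $H_+=10^{14}$ GeV, $H_-=10^{-42}$ GeV and $\mu=10^{-3}$, as in Ref.~\cite{SM}. Let $H_e^2/H_-^2=3.5\times10^{10}$, corresponding to equality near redshift $3400$. Dropping $\mathcal E$ in (\ref{eqn:main}), we find over all decay channels
\begin{equation}
13.109\le N_c\le13.112 ,
\end{equation}
whereas equation (\ref{eqn:SM}) gives $13.67$. If one instead adopts the postulate $N_c=4\pi$ of Refs.~\cite{Pad13,Pad17}, keeping the other inputs fixed, then $H_+$ must lie between $5.8\times10^{11}$ and $6.0\times10^{11}$ GeV.

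\section{Conclusions}
We have solved the decaying vacuum model with several fluids present together, for a general running law and a one-parameter family of decay channels. For the $H^2+H^4$ law, the elementary expression (\ref{eqn:Hexact}) describes all four epochs without matching.

The main result needs no assumption about how the decay is divided between radiation and matter. All histories through a given state are enclosed by two extremal ones, and these give the exact range (\ref{eqn:range}) of the conserved mode number. Its end points are given by (\ref{eqn:main}). For realistic scales the channel affects $N_c$ by only $0.003$, while the one-fluid formula is too large by about $0.56$. Condition (\ref{eqn:quarter}) guarantees a single decelerated era, and hence unique boundaries, for every channel. The early boundary agrees with the oscillation threshold of gravitational waves up to the optimal factor $1.650$.

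We have assumed spatial flatness, $\omega_\Lambda=-1$, and perfect fluids that exchange energy only with the vacuum. The statements about waves concern tensor modes. Scalar modes depend on how the vacuum responds to inhomogeneities, which the background law does not specify, and they require a separate study.

\end{document}
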